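\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\ess}{\lambda_{\mathrm{ess}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Essential spectrum and entropy at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bottom of the essential spectrum of any noncompact rank one locally symmetric manifold is an explicit function of the entropy at infinity of its geodesic flow. This follows from an extension of the Elstrodt--Patterson--Sullivan formula to arbitrary open subsets, with a uniform error term. In pinched negative curvature, we prove a corresponding formula in terms of Green's functions.
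\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete, simply connected Riemannian manifold of dimension $n\geq2$ with sectional curvature in $[-b^2,-1]$. Let $\Gamma$ be a discrete, torsion-free group of isometries of $X$, and let $\pi:X\to M=\Gamma\backslash X$ be the projection. Fix $o\in X$ and put $p=\pi(o)$. For an open set $U$ in $M$ or $X$, let $\lambda_0(U)$ be the bottom of the Dirichlet spectrum of $-\Delta$ on $U$. The bottom of the essential spectrum of $M$ is written $\ess(M)$. The exponent of a subset $S\subset\Gamma$ is
\[
\delta(S):=\inf\Big\{s\geq0:\sum_{\gamma\in S}e^{-s\,d(o,\gamma o)}<\infty\Big\},
\]
and $\delta:=\delta(\Gamma)$ is the critical exponent. When $X$ is a symmetric space, necessarily of rank one, $h$ denotes its volume entropy. Thus $h=n-1$ for the real hyperbolic space. Set
\[
\Lambda_h(s):=\begin{cases}h^2/4,& s\leq h/2,\\ s(h-s),& s\geq h/2.\end{cases}
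\]

The following formula is due to Elstrodt \cite{El} and Patterson \cite{Pa} for surfaces, to Sullivan \cite{Su87} for real hyperbolic manifolds, and to Corlette \cite{Co} for the other rank one spaces.

\begin{thm}[Elstrodt--Patterson--Sullivan--Corlette]\label{thm:EPS}
If $X$ is symmetric, then $\lambda_0(M)=\Lambda_h(\delta)$.
\end{thm}

Roblin and Tapie \cite{RT} gave another proof, which extends to estimates in pinched curvature.

Each side of this formula has a counterpart at infinity. For noncompact $M$, the decomposition principle \cite{DL} gives
\begin{equation}\label{eq:DL}
\ess(M)=\lim_{R\to\infty}\lambda_0(M^R),\qquad M^R:=M\setminus\ol B(p,R).
\end{equation}
The counterpart of $\delta$ was introduced by Schapira and Tapie \cite{ST}; see also \cite{ACT,Ya}. We use the form given in \cite{CDST}.

\begin{defi}
For a nonempty compact set $K\subset X$, let $\Gamma_K$ be the set of $\gamma\in\Gamma$ for which there are $x,y\in K$ with $[x,\gamma y]\cap\Gamma K\subset K\cup\gamma K$. The \emph{entropy at infinity} is $\delta_\infty:=\inf_K\delta(\Gamma_K)$. The manifold $M$ is \emph{strongly positively recurrent} if $\delta_\infty<\delta$.
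\end{defi}

The number $\delta_\infty$ controls the loss of mass of invariant measures \cite{GST}. For non-elementary $\Gamma$, it is also the Hausdorff dimension of the set of recurrent directions that diverge on average \cite{RV}. Schapira and Tapie \cite[\S7.3.3]{ST} left the relation between strong positive recurrence and the spectrum for later work. Coulon, Dougall, Schapira and Tapie \cite[\S1.2]{CDST} describe the spectral gap condition of Brooks \cite{Br85} as the spectral analogue of strong positive recurrence. For noncompact geometrically finite quotients of symmetric spaces, one has $\delta_\infty\leq h/2$ and $\ess(M)=h^2/4$; see \cite{LP,Li,BP}. To our knowledge, no formula relating $\ess(M)$ and $\delta_\infty$ was known for general $\Gamma$.

We prove such a formula, with no finiteness assumption on $\Gamma$ and no assumption on the injectivity radius.

\begin{thm}\label{thm:main}
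If $X$ is symmetric and $M$ is noncompact, then
\[
\ess(M)=\Lambda_h(\delta_\infty).
\]
\end{thm}

In fact, Theorem~\ref{thm:EPS} can be localized to any open set $U\subset M$. Write $\wt U=\pi^{-1}(U)$ and $U_R=\{x\in M:d(x,U)<R\}$.

\begin{defi}
For a compact set $K\subset X$, let $\Gamma(K,U)$ be the set of $\gamma\in\Gamma$ such that $[x,\gamma y]\subset\wt U$ for some $x,y\in K$. The \emph{entropy of $U$} is $\delta(U):=\sup_K\delta(\Gamma(K,U))$.
\end{defi}

\begin{thm}\label{thm:local}
Let $X$ be symmetric. There is a constant $C$, depending only on $X$, such that for every $\Gamma$, every nonempty open set $U\subset M$ and every $R\geq2$,
\begin{align}
\lambda_0(U_R)&\leq\Lambda_h(\delta(U))+C\,\frac{\log R}{R},\label{eq:loc1}\\
\Lambda_h(\delta(U_R))&\leq\lambda_0(U)+C\,\frac{\log R}{R}.\label{eq:loc2}
\end{align}
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item Taking $U=M$ and $R\to\infty$ recovers Theorem~\ref{thm:EPS}.
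\item For an end $\Pi$ of $M$, taking $U=\Pi\cap M^{2R}$ gives a formula for that end alone: $\lim_R\lambda_0(\Pi\cap M^R)=\Lambda_h\big(\lim_R\delta(\Pi\cap M^R)\big)$.
\end{enumerate}
\end{rem}

\begin{example}
Let $U$ be a unit ball in $M=\mathbb H^3$. Then $\Lambda_2(\delta(U))=1$ and $\lambda_0(U_R)=1+\pi^2/(R+1)^2$. So the enlargement of $U$ in \eqref{eq:loc1} is necessary, and the error there cannot be $o(R^{-2})$. We do not know the optimal order.
\end{example}

In variable curvature, Green's function takes the place of $e^{-sd}$. For $\lambda<\lambda_0(X)$, let $G_\lambda$ be the kernel of $(-\Delta-\lambda)^{-1}$ on $X$. Put $W_\lambda(x,y)=G_\lambda(x,y)$ if $d(x,y)\geq1$, and $W_\lambda(x,y)=1$ otherwise.

\begin{thm}\label{thm:green}
Let $M$ be noncompact, with $X$ not necessarily symmetric. Then $\min\{\ess(M),\lambda_0(X)\}$ is the supremum of those $\lambda<\lambda_0(X)$ for which there is a nonempty compact set $K\subset X$ with
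\begin{equation}\label{eq:series}
\sum_{\gamma\in\Gamma_K}W_\lambda(o,\gamma o)<\infty.
\end{equation}
\end{thm}

The difficulty in both theorems is that a path may stay in a region while the geodesic joining its endpoints leaves it. For Theorem~\ref{thm:green}, we use the weighted $L^2$ method of Agmon \cite{Ag} and Li and Wang \cite{LW}. As in Hua and Lu \cite{HL}, the exponent of the weight is piecewise linear and constant on some intervals. Here it is a function of the projection to a geodesic, which allows a very large slope at each obstacle. The high cost of avoiding a ball centered on a geodesic was exploited for random walks by Gou\"ezel and Lalley \cite{GL}.

That argument is not uniform in $\Gamma$. For Theorem~\ref{thm:local}, we instead build chains with little backtracking from a Dirichlet eigenfunction. The model is Grigorchuk's cogrowth formula \cite{Gr}. Norms of averaging operators were related to critical exponents in \cite{CDS}.

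We now state some applications. The first is the analogue at infinity of the estimates in \cite{RT}.

\begin{coro}\label{cor:pinch}
If $M$ is noncompact, then
\[
\Lambda_{n-1}(\delta_\infty)\leq\min\{\ess(M),\lambda_0(X)\}\leq\Lambda_{(n-1)b}(\delta_\infty).
\]
\end{coro}

The next one turns the analogy in \cite{CDST} into an equivalence, and estimates $\delta_\infty$ by volume growth.

\begin{coro}\label{cor:gap}
Let $X$ be symmetric and $M$ be noncompact.
\begin{enumerate}[(i)]
\item $\lambda_0(M)<\ess(M)$ if and only if $M$ is strongly positively recurrent and $\delta>h/2$.
\item $\ess(M)/h\leq h-\delta_\infty\leq4\,\ess(M)/h$. In particular, among quotients of $X$, the property $\delta_\infty=h$ is invariant under bi-Lipschitz diffeomorphisms.
\item If $\vol(M)=\infty$ and $\tau:=\limsup_{R\to\infty}R^{-1}\log\vol B(p,R)<h$, then $\delta_\infty\geq\frac12\big(h+\sqrt{h^2-\tau^2}\big)$.
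\end{enumerate}
\end{coro}

Finally, let $m_{\rm BM}$ be the Bowen--Margulis--Sullivan measure on $T^1M$, let $\mathsf g_t$ be the geodesic flow, and let $r(v)$ be the distance from $p$ to the base point of $v$.

\begin{coro}\label{cor:log}
Let $X$ be symmetric and $M$ be noncompact. Suppose that $\delta>\delta_*:=\max\{\delta_\infty,h/2\}$, and put $a_*=\sqrt{(\delta-\delta_*)(\delta+\delta_*-h)}$. Then $\int e^{2ar}\,dm_{\rm BM}<\infty$ for all $a<a_*$, and
\[
\limsup_{t\to\infty}\frac{r(\mathsf g_tv)}{\log t}\leq\frac1{2a_*}\qquad\text{for $m_{\rm BM}$-almost every }v.
\]
\end{coro}

\begin{rem}
For real hyperbolic manifolds of finite volume, $2a_*=n-1$, and the bound is attained by Sullivan's logarithm law \cite{Su82}. If $\delta_\infty>h/2$, then $2a_*$ is strictly larger than the rate $2(\delta-\delta_\infty)$ suggested by counting excursions of length $2r$.
\end{rem}

Section~\ref{sec:green} contains the proof of Theorem~\ref{thm:green}. Section~\ref{sec:calc} collects estimates on symmetric spaces, which are used in Section~\ref{sec:proof} to prove Theorems~\ref{thm:local} and~\ref{thm:main}. The corollaries are proved in Section~\ref{sec:app}. The letters $c,C$ denote positive constants whose values may vary.

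\section{Manifolds with pinched curvature}\label{sec:green}

For an open subset $\Omega$ of a complete manifold and $\lambda<\lambda_0(\Omega)$, let $G^\Omega_\lambda$ denote both the Dirichlet resolvent $(-\Delta_\Omega-\lambda)^{-1}$ and its kernel.

\begin{lemma}\label{lem:agmon}
Let $\psi$ be a bounded Lipschitz function with $|\nabla\psi|\leq a$ almost everywhere on $\Omega$. If $\lambda+a^2<\lambda_0(\Omega)$, then
\[
\|e^\psi G^\Omega_\lambda f\|_2\leq(\lambda_0(\Omega)-\lambda-a^2)^{-1}\|e^\psi f\|_2,\qquad f\in L^2(\Omega).
\]
\end{lemma}

\begin{proof}
Testing the equation for $u=G^\Omega_\lambda f$ with $e^{2\psi}u\in H^1_0(\Omega)$ gives
\[
\int|\nabla(e^\psi u)|^2-\int(\lambda+|\nabla\psi|^2)e^{2\psi}u^2=\int e^{2\psi}uf.
\]
The left side is at least $(\lambda_0(\Omega)-\lambda-a^2)\|e^\psi u\|_2^2$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

Let $\lambda<\lambda_0(X)$. We use the following known facts from \cite{An}, with constants depending on $X$ and $\lambda$. The first consists of the Harnack inequality and the local bounds for $G_\lambda$. The second is Ancona's inequality.
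\begin{enumerate}
\item[(G1)] If $d(x,x'),d(y,y')\leq\rho$, then $W_\lambda(x',y')\leq C(\rho)W_\lambda(x,y)$.
\item[(G2)] If $y\in[x,z]$, then $W_\lambda(x,z)\leq C\,W_\lambda(x,y)W_\lambda(y,z)$.
\end{enumerate}
Moreover, for $\lambda<\mu<\lambda_0(X)$ there are $\alpha>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:G3}
W_\lambda\leq Ce^{-\alpha d}\,W_\mu,\qquad W_\lambda^{1-\theta}\leq C\,W_\mu.
\end{equation}
Indeed, let $r=d(\cdot,y)$. The Cheng--Yau estimate gives $|\nabla\log G_\mu(\cdot,y)|\leq\kappa$ on $\{r\geq1\}$. Since $\Delta r>0$, the function $u=e^{-\alpha r}G_\mu(\cdot,y)$ satisfies $\Delta u\leq(-\mu+2\alpha\kappa+\alpha^2)u\leq-\lambda u$ there, if $\alpha$ is small. Comparing it with $G_\lambda^{B(y,T)}(\cdot,y)$ on $\{1\leq r\leq T\}$ and letting $T\to\infty$ proves the first bound. The second follows, because iterating (G1) gives $W_\lambda\geq ce^{-Cd}$.

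Let $U\subset M$ be open and $\Omega=\wt U$. Call a function $f\geq0$ on $X$ \emph{admissible} if it is bounded, has bounded support and vanishes outside $\Omega$. Put $\gamma f=f\circ\gamma^{-1}$ and $\bar f=\sum_\gamma\gamma f\in L^2(U)$. The Dirichlet heat kernel of $U$ is the sum over $\Gamma$ of that of $\Omega$. Hence
\begin{equation}\label{eq:unfold}
\sum_{\gamma\in\Gamma}\langle G^\Omega_\lambda f,\gamma f\rangle=\int_0^\infty e^{\lambda t}\langle e^{t\Delta_U}\bar f,\bar f\rangle\,dt,\qquad\lambda<\lambda_0(X).
\end{equation}
This is finite if $\lambda<\lambda_0(U)$. Conversely, if it is finite, then the spectral measure of $\bar f$ is carried by $[\lambda,\infty)$. The functions $\bar f$ span a dense subspace of $L^2(U)$. So finiteness for all admissible $f$ implies $\lambda\leq\lambda_0(U)$.

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Suppose first that $\sum_{\Gamma_K}W_\mu(o,\gamma o)<\infty$ for some $K$ and some $\mu<\lambda_0(X)$. We show that $\ess(M)\geq\lambda$ for every $\lambda<\mu$. By (G1) we may move $o$ and assume $o\in K\subset\ol B(o,R)$. Let $F=\{g\in\Gamma:d(o,go)\leq2R+1\}$ and $S=F\Gamma_K$. Then $F$ is finite, $F\subset S$, and $Z:=\sum_{\gamma\in S}W_\mu(o,\gamma o)<\infty$.

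Given $\gamma\neq1$, let $\omega:\mathbb R\to X$ be the unit speed geodesic with $\omega(0)=o$ and $\omega(\ell)=\gamma o$, where $\ell>0$. Put $t_0=0$. As long as $t_i+1\leq\ell$, let $t_{i+1}$ be the first time $t\geq t_i+1$ with $\omega(t)\in\Gamma K$. This stops at an index $k=k(\gamma)$ with $\ell-1<t_k\leq\ell$. Choose $g_i\in\Gamma$ with $\omega(t_i)\in g_iK$ and $g_0=1$, and put $g_{k+1}=\gamma$.

We claim that $\gamma_i:=g_{i-1}^{-1}g_i\in S$ for $1\leq i\leq k+1$. Clearly $\gamma_{k+1}\in F$. For $i\leq k$, let $u$ be the last time in $[t_{i-1},t_{i-1}+1]$ with $\omega(u)\in\Gamma K$, say $\omega(u)\in gK$. Then $g_{i-1}^{-1}g\in F$. Also $g^{-1}g_i\in\Gamma_K$, because $\omega$ avoids $\Gamma K$ on $(u,t_i)$. This proves the claim.

By (G1) and (G2), $W_\mu(o,\gamma o)\leq\prod_{i=1}^{k+1}C_1W_\mu(o,\gamma_io)$, where $C_1$ depends only on $X,\mu,R$. Since $\gamma=\gamma_1\cdots\gamma_{k+1}$, we get
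\begin{equation}\label{eq:renewal}
\sum_{\gamma:\,k(\gamma)=k}W_\mu(o,\gamma o)\leq(C_1Z)^{k+1}.
\end{equation}

Let $D>R+1$ and $\Omega=\pi^{-1}(M^D)$. Put
\[
a=\sqrt{(\lambda_0(X)-\lambda)/2},\qquad\beta=a\cosh(D-R-1).
\]
For $z\in X$, let $\omega(t(z))$ be the point of $\omega$ nearest to $z$. As the curvature is at most $-1$, Jacobi field comparison gives $|\nabla t(z)|\leq1/\cosh d(z,\omega)$. Define the weight
\[
\psi(z)=\beta\,\Big|(-\infty,t(z)]\cap\bigcup_{i=0}^{k-1}[t_i,t_i+1]\Big|.
\]
It is bounded and $\beta$-Lipschitz, with $\psi(o)=0$ and $\psi(\gamma o)=\beta k$. If $z\in\Omega$ and $t(z)\in[t_i,t_i+1]$, then $\omega(t(z))$ is within $R+1$ of $g_io$, so $d(z,\omega)\geq D-R-1$. Therefore $|\nabla\psi|\leq a$ almost everywhere on $\Omega$.

Let $f$ be admissible and supported in $B(o,\rho)$. Since $\lambda_0(\Omega)\geq\lambda_0(X)$, Lemma~\ref{lem:agmon} yields
\[
\langle G^\Omega_\lambda f,\gamma f\rangle\leq a^{-2}\|e^\psi f\|_2\|e^{-\psi}\gamma f\|_2\leq a^{-2}e^{2\beta\rho}\|f\|_2^2\,e^{-\beta k}.
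\]
Also $\langle G^\Omega_\lambda f,\gamma f\rangle\leq C\,W_\lambda(o,\gamma o)$, by $G^\Omega_\lambda\leq G_\lambda$ and (G1). Take the geometric mean of these bounds with weights $\theta$ and $1-\theta$, and use \eqref{eq:G3}. This gives
\[
\langle G^\Omega_\lambda f,\gamma f\rangle\leq Ce^{-\theta\beta k(\gamma)}W_\mu(o,\gamma o),
\]
with $C$ independent of $\gamma$. The numbers $C_1,Z,\theta$ do not depend on $D$ or $f$. So we may fix $D$ with $C_1Ze^{-\theta\beta}<1$. By \eqref{eq:renewal}, the sum \eqref{eq:unfold} is then finite for every admissible $f$. Hence $\ess(M)\geq\lambda_0(M^D)\geq\lambda$.

Conversely, let $\lambda<\mu<\nu<\min\{\ess(M),\lambda_0(X)\}$. We prove \eqref{eq:series} for some $K$. Choose $R$ with $\lambda_0(M^R)>\nu$, and now put $\Omega=\pi^{-1}(M^R)$. For each $L\geq3$ there is $D>2L+2$ such that
\begin{equation}\label{eq:localgreen}
G^\Omega_\mu(x,y)\geq\tfrac12W_\mu(x,y)\quad\text{if }B(y,D)\subset\Omega,\ \ 1\leq d(x,y)\leq2L+2.
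\end{equation}
Indeed, $w=G_\mu(\cdot,y)-G_\mu^{B(y,D)}(\cdot,y)$ solves $(\Delta+\mu)w=0$ in $B(y,D)$. By \eqref{eq:G3} for the pair $\mu<\nu$, its boundary values are at most $Ce^{-\alpha'D}G_\nu(\cdot,y)$, with $\alpha'>0$. The latter function is a supersolution, so the bound holds inside the ball. By (G1), $w(x)\leq C(L)e^{-\alpha'D}W_\mu(x,y)$, which proves \eqref{eq:localgreen}.

Let $K=\ol B(o,R+D+1)$ and $\gamma\in\Gamma_K$. Remove a piece of length $\diam K+1$ from each end of the segment in the definition of $\Gamma_K$. For all but finitely many $\gamma$, this leaves a segment of length at least $L$ which is disjoint from $\Gamma K$. Divide it by points $x_0,\dots,x_m$ into pieces with lengths in $[L,2L]$. Then \eqref{eq:localgreen} applies on $B(x_{i-1},1)\times B(x_i,1)$.

There is $\rho$, independent of $\gamma$, with $B(x_0,1)\subset B(o,\rho)$ and $B(x_m,1)\subset B(\gamma o,\rho)$. Let $f$ be the indicator function of $B(o,\rho)\cap\Omega$. The resolvent expansion gives $G^\Omega_\nu\geq(\nu-\mu)^{m-1}(G^\Omega_\mu)^m$ as kernels. Integrating over the balls $B(x_i,1)$ and using (G1), (G2) and \eqref{eq:G3}, we obtain
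\[
\langle G^\Omega_\nu f,\gamma f\rangle\geq c_1^m\prod_{i=1}^mW_\mu(x_{i-1},x_i)\geq c_2^mW_\mu(x_0,x_m)\geq c\,(c_2e^{\alpha L})^mW_\lambda(x_0,x_m).
\]
Here $c_1,c_2>0$ do not depend on $L$. Fix $L$ with $c_2e^{\alpha L}\geq1$. By (G1), $W_\lambda(o,\gamma o)\leq C\langle G^\Omega_\nu f,\gamma f\rangle$. The right side is summable by \eqref{eq:unfold}, since $\nu<\lambda_0(M^R)$.
\end{proof}

\section{Calculus on symmetric spaces}\label{sec:calc}

In this section and the next, $X$ is symmetric and $\Lambda=\Lambda_h$. The constants $c,C$ depend only on $X$. Constants $C'$ may depend on all the data except the integer $m$.

We identify functions on $M$ with $\Gamma$-invariant functions on $X$. Double and triple integrals of invariant functions are taken over $\Gamma\backslash X^2$ and $\Gamma\backslash X^3$. They can be computed by restricting any one of the variables to a fundamental domain. The operator
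\[
A_tf(x)=\int_{B(x,t)}f,\qquad x\in X,
\]
where $B(x,t)$ is the open ball in $X$, is bounded and self-adjoint on $L^2(M)$. For a nonempty open set $V\subset M$, define $s(V)\in[h/2,h]$ by
\[
\Lambda(s(V))=\min\{\lambda_0(V),h^2/4\}.
\]
The number $s(V)$ is nondecreasing in $V$.

\begin{prop}\label{prop:avg}
Let $V\subset M$ be nonempty and open, and let $t\geq1$.
\begin{enumerate}[(i)]
\item $\|1_VA_t1_V\|\leq Ct\,e^{s(V_t)t}$.
\item If $s(V)>h/2$, there is a bounded function $\varphi\geq0$, vanishing outside $V$, with $\|\varphi\|_2=1$ and $\langle A_t\varphi,\varphi\rangle\geq c\,e^{s(V)t}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $s\in[h/2,h]$, let $\Phi_s$ be the radial solution of $\Delta\Phi+\Lambda(s)\Phi=0$ on $X$ with $\Phi_s(0)=1$. It is the average of $e^{-(h-s)b_\xi}$ over $\xi\in\partial X$, where $b_\xi$ is the Busemann function vanishing at the center. We have $|b_\xi|\leq r$ and Harish-Chandra's estimate $\Phi_{h/2}(r)\leq C(1+r)e^{-hr/2}$; see \cite{GV}. Therefore
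\[
e^{(s-h)r}\leq\Phi_s(r)\leq C(1+r)e^{(s-h)r}.
\]
So $F_t(s):=\int_{B(o,t)}\Phi_s$ satisfies $c\,e^{st}\leq F_t(s)\leq Ct\,e^{st}$.

For (i), let $s=s(V_t)$. Since $\Lambda(s)\leq\lambda_0(V_t)$, there is a positive solution of $\Delta u+\Lambda(s)u=0$ on $V_t$; see \cite[Theorem 2.1]{Su87}. (If $V_t=M$ is compact, take $u=1$.) The mean value property gives $A_tu=F_t(s)u$ on $V$. For $f\in L^2(V)$, symmetry then yields
\[
\iint_{d(x,y)<t}|f(x)f(y)|\leq\iint_{\substack{d(x,y)<t\\ x,y\in\wt V}}f(x)^2\,\frac{u(y)}{u(x)}\leq F_t(s)\|f\|_2^2.
\]

For (ii), choose a smooth, relatively compact open set $V'\subset V$ such that $s:=s(V')>\max\{h/2,\,s(V)-1/t\}$. Let $\varphi\geq0$ be a normalized first Dirichlet eigenfunction of $V'$, extended by zero. Then $\Delta\varphi+\Lambda(s)\varphi\geq0$ weakly on $X$. The same holds for its spherical mean $\varphi_x$ about any point $x$. Thus $\varphi_x/\Phi_s$ is radial and subharmonic with respect to the measure $\Phi_s^2\,d\vol$. The maximum principle gives $\varphi_x(r)\geq\varphi(x)\Phi_s(r)$. Hence $A_t\varphi\geq F_t(s)\varphi$, and (ii) follows.
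\end{proof}

\begin{prop}\label{prop:ball}
For $q\in M$ and $R\geq2$, $\lambda_0(B(q,R))\leq h^2/4+C/R^2$.
\end{prop}

\begin{proof}
The area $J(r)$ of a sphere in $X$ satisfies $(\sqrt J)''/\sqrt J=h^2/4+O(e^{-2r})$ for $r\geq1$. About a lift of $q$, let $u=J(r)^{-1/2}\sin(2\pi r/R)$ for $R/2\leq r\leq R$, and $u=0$ elsewhere. Its Rayleigh quotient on $X$ is at most $h^2/4+C/R^2$. The function $(\sum_\gamma(\gamma u)^2)^{1/2}$ on $M$ has the same $L^2$ norm. Its energy is no larger, by the Cauchy--Schwarz inequality.
\end{proof}

Let $(x|y)_w=\frac12(d(x,w)+d(y,w)-d(x,y))$. Since $X$ is Gromov hyperbolic, we can fix $c_0\geq1$ such that, for all points,
\[
(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-c_0,\qquad d(w,[x,y])\leq(x|y)_w+c_0.
\]
Comparison with the hyperbolic plane shows that $B(y,L)\cap B(z,L)$ lies within distance $L-\frac12d(y,z)+\log4$ of the midpoint of $[y,z]$. Hence
\begin{equation}\label{eq:lens}
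\vol\big(B(y,L)\cap B(z,L)\big)\leq Ce^{h(L-d(y,z)/2)}.
\end{equation}

Call $x_0,\dots,x_m\in X$, with $m\geq2$, an \emph{$L$-chain} if $d(x_{i-1},x_i)<L$ for $1\leq i\leq m$ and $d(x_{i-1},x_{i+1})\geq\frac95L$ for $1\leq i<m$. The next statement is a form of the standard local-to-global principle in hyperbolic spaces.

\begin{prop}\label{prop:chain}
Let $x_0,\dots,x_m$ be an $L$-chain with $L\geq100c_0$, and put $k_i=(x_0|x_{i+1})_{x_i}$ for $0\leq i<m$. Then
\[
d(x_0,x_m)\leq mL-2\sum_ik_i,\qquad d(x_i,[x_0,x_m])\leq k_i+2c_0\leq L/5.
\]
Every point of $[x_0,x_m]$ is at distance less than $2L$ from some $x_i$.
\end{prop}

\begin{proof}
The first inequality follows by summing the identities
\[
d(x_0,x_{i+1})=d(x_0,x_i)+d(x_i,x_{i+1})-2k_i.
\]
Each step has length at least $4L/5$, and $(x_{i-1}|x_{i+1})_{x_i}\leq L/10$. We show by induction that $k_i\leq L/10+c_0$, starting from $k_0=0$. The bound for $k_{i-1}$ implies
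\[
(x_0|x_{i-1})_{x_i}=d(x_{i-1},x_i)-k_{i-1}\geq3L/5.
\]
For $i<m$ it follows that $L/10\geq\min\{3L/5,k_i\}-c_0$, which gives the bound for $k_i$.

The same argument for the reversed chain gives $(x_m|x_{i+1})_{x_i}\geq3L/5$. Thus $k_i\geq\min\{(x_0|x_m)_{x_i},3L/5\}-c_0$, and so $(x_0|x_m)_{x_i}\leq k_i+c_0$. This proves the second assertion.

Finally, let $p_i$ be the projection of $x_i$ to $[x_0,x_m]$. The segments $[p_i,p_{i+1}]$ cover $[x_0,x_m]$ and have length at most $7L/5$. Since $d(x_i,p_i)\leq L/5$, the last assertion follows.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We begin with \eqref{eq:loc1}. By Proposition~\ref{prop:ball}, we may assume $R\geq4$. Let $\sigma=s(U_R)$ and $T=1_{U_1}A_{R-1}1_{U_1}$. Proposition~\ref{prop:avg} gives $\|T\|\leq CRe^{\sigma R}$. Fix a compact set $K\subset X$, and let $f$ be the indicator function of $\{d(\cdot,K)<1\}\cap\pi^{-1}(U_1)$.

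Suppose that $x,y\in K$ and that $[x,\gamma y]\subset\wt U$ has length at most $m(R-3)$. Divide it into $m$ equal pieces. The unit balls about the $m+1$ division points lie in $\pi^{-1}(U_1)$, and points in consecutive balls are at distance less than $R-1$. So $\gamma$ contributes at least $(\vol B(o,1))^{m+1}$ to
\[
\sum_{\gamma\in\Gamma}\langle T^mf,\gamma f\rangle_{L^2(X)}=\langle T^m\bar f,\bar f\rangle_{L^2(M)}\leq\|\bar f\|_2^2\,(CRe^{\sigma R})^m.
\]
Hence the number of such $\gamma$ is at most $C'(CRe^{\sigma R})^m$. Letting $m\to\infty$, we find
\[
\delta(U)\leq\frac{\sigma R+\log(CR)}{R-3}\leq\sigma+C\,\frac{\log R}{R}.
\]
The function $\Lambda$ is nonincreasing and $h$-Lipschitz on $[0,h]$. Also $\lambda_0(U_R)\leq\Lambda(\sigma)+C/R^2$ by Proposition~\ref{prop:ball}. This proves \eqref{eq:loc1}.

We prove \eqref{eq:loc2} in four steps. By exhaustion and monotonicity, we may assume that $U$ is bounded. Put $\eta=s(U)-h/2\in[0,h/2]$. Since $\lambda_0(U)\geq h^2/4-\eta^2$ and $\Lambda\leq h^2/4$, we may also assume
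\begin{equation}\label{eq:eta}
\eta^2\geq C_0\,\frac{\log R}{R},
\end{equation}
where $C_0$ is a large constant depending only on $X$.

\smallskip
\emph{Step 1. Choice of a scale and a domain.} Let $L=\eta R/(22h)$. Then $L\leq R$, and $L\geq100c_0$ if $C_0$ is large. Put $U_0=U$ and $j_0=\lceil10h/\eta\rceil$, so that $2j_0L\leq R$. The numbers $s(U_{2jL})$, $0\leq j\leq j_0$, are nondecreasing and lie in $[h/2,h]$. So two consecutive ones differ by at most $\eta/20$. We obtain a bounded open set $V\supset U$ with $V_{2L}\subset U_R$ such that $s:=s(V)$ and $\sigma:=s(V_{2L})$ satisfy
\begin{equation}\label{eq:pigeon}
h/2+\eta\leq s\leq\sigma\leq s+\eta/20.
\end{equation}
Take $\varphi$ from Proposition~\ref{prop:avg}(ii) for $V$ and $t=L$, and put
\[
N:=\langle A_L\varphi,\varphi\rangle\geq c\,e^{sL}.
\]

\smallskip
\emph{Step 2. Backtracking has small mass.} For $d(x,y)<L$, define
\[
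H(x,y)=\int_{B(x,L)\cap B(y,9L/5)}\varphi(z)\,dz,\qquad I=\iint_{d(x,y)<L}\varphi(y)H(x,y).
\]
Write $I$ as a triple integral and integrate first in $x$, using \eqref{eq:lens}. Then group the pairs $(y,z)$ by the integer $t$ with $t-1\leq d(y,z)<t$. Since $\lceil9L/5\rceil\leq2L$, Proposition~\ref{prop:avg}(i) and \eqref{eq:pigeon} give
\begin{align*}
I&\leq C\sum_{t=1}^{\lceil9L/5\rceil}e^{h(L-t/2)}\langle A_t\varphi,\varphi\rangle\\
&\leq CL^2e^{2\sigma L-(\sigma-h/2)L/5}\leq CL^2e^{-\eta L/10}N^2.
\end{align*}
By \eqref{eq:eta}, $\eta L\geq C_0\log R/(22h)$. So we can fix $C_0$ such that $I\leq N^2/64$.

Call a pair $(x,y)$ with $d(x,y)<L$ \emph{heavy} if $H(x,y)>N\varphi(x)/8$. The integral of $\varphi(x)\varphi(y)$ over heavy pairs is at most $8I/N\leq N/8$. Let $E$ be the set of pairs with $d(x,y)<L$ such that neither $(x,y)$ nor $(y,x)$ is heavy. This set is symmetric and $\Gamma$-invariant, and
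\begin{equation}\label{eq:light}
\iint_E\varphi(x)\varphi(y)\geq\frac{3N}4.
\end{equation}

\smallskip
\emph{Step 3. Construction of many chains.} A graph of large average degree contains a subgraph of large minimum degree. We use a continuous form of this familiar fact. Consider
\[
Q(u)=\iint_Eu(x)u(y)-\frac N2\int_M\varphi u
\]
on the weakly compact set $\{u\in L^2(V):0\leq u\leq\varphi\}$. Since $V$ is bounded and $\Gamma$ is discrete, the quadratic part is given by a bounded kernel on $V\times V$, hence by a compact operator. So $Q$ has a maximizer $u$. By \eqref{eq:light}, $Q(\varphi)\geq N/4$, and thus $u\neq0$.

Replace $u$ by $(1-\varepsilon1_P)u$, for any measurable $P\subset V$, and differentiate at $\varepsilon=0^+$. This shows that
\[
2\int_{\{z:(x,z)\in E\}}u(z)\,dz\geq\frac N2\varphi(x)
\]
for almost every $x$ with $u(x)>0$. Remove the exceptional null set from $\{u>0\}$. We get a nonempty invariant set $Y\subset\wt V$ on which $\varphi>0$ and
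\begin{equation}\label{eq:degree}
\int_{\{z\in Y:(x,z)\in E\}}\varphi(z)\,dz\geq\frac N4\varphi(x),\qquad x\in Y.
\end{equation}

If $x\in Y$ and $(y,x)\in E$, then $(x,y)$ is not heavy. So imposing the condition $d(y,z)\geq9L/5$ in \eqref{eq:degree} leaves an integral of at least $N\varphi(x)/8$. Fix $x_0\in Y$. Let $\mathcal C_m$ be the set of $(x_1,\dots,x_m)\in Y^m$ such that $x_0,\dots,x_m$ is an $L$-chain whose consecutive pairs lie in $E$. Integrating successively in $x_m,\dots,x_1$, we get $\int_{\mathcal C_m}\varphi(x_m)\geq(N/8)^m\varphi(x_0)$. Hence
\begin{equation}\label{eq:many}
\vol(\mathcal C_m)\geq\frac{\varphi(x_0)}{\|\varphi\|_\infty}\Big(\frac N8\Big)^m.
\end{equation}

\smallskip
\emph{Step 4. From chains to geodesics.} Choose $K=\ol B(x_0,\rho)$ with $\pi(K)\supset V$, and cover $K$ by finitely many unit balls $B(z_l,1)$. Put $s_*=\max\{\delta(U_R),h/2\}$ and fix $s'>s_*$.

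Sort the chains in $\mathcal C_m$ by the integers $n_i=\lfloor k_i\rfloor$, $1\leq i<m$, where $k_i$ is as in Proposition~\ref{prop:chain}. There are at most $L^m$ classes. Fix one of them. For a chain in this class, choose $\gamma$ and $l$ with $x_m\in\gamma K\cap B(\gamma z_l,1)$. By Proposition~\ref{prop:chain}, the segment $[x_0,x_m]$ projects into $V_{2L}\subset U_R$. Therefore
\[
\gamma\in\Gamma(K,U_R),\qquad d(x_0,\gamma x_0)\leq mL-2\sum_in_i+\rho.
\]
Since $s'>\delta(U_R)$, at most $C'\exp\big(s'(mL-2\sum_in_i)\big)$ pairs $(\gamma,l)$ occur, with $C'$ independent of the class.

Fix such a pair. By convexity of the distance, $[x_0,x_m]$ lies within distance $1$ of $[x_0,\gamma z_l]$. So for $1\leq i<m$, the point $x_i$ lies within $n_i+2c_0+2$ of this fixed segment, and also in $B(x_{i-1},L)$. Given $x_{i-1}$, these conditions confine $x_i$ to a set of volume at most $CLe^{hn_i}$. The last point $x_m$ lies in a fixed unit ball. As $2s'>h$, the volume of the class is at most
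\[
C'(CL)^m\exp\Big(s'mL-(2s'-h)\sum_in_i\Big)\leq C'(CLe^{s'L})^m.
\]

Sum over the classes and compare with \eqref{eq:many}. Letting $m\to\infty$ and then $s'\downarrow s_*$ gives $N\leq CL^2e^{s_*L}$. Thus
\[
h/2+\eta\leq s\leq s_*+C\,\frac{\log L}{L}.
\]
Since $\lambda_0(U)=h^2/4-\eta^2$ and $L=\eta R/(22h)$, we conclude that
\[
\Lambda(\delta(U_R))-\lambda_0(U)=\eta^2-(s_*-h/2)^2\leq2\eta\,(h/2+\eta-s_*)\leq C\,\frac{\log R}{R}.
\]
This is \eqref{eq:loc2}.
\end{proof}

To pass to infinity we need a routine comparison of definitions; compare \cite[\S7]{ST}.

\begin{lemma}\label{lem:limit}
If $M$ is noncompact, then $\lim_{R\to\infty}\delta(M^R)=\delta_\infty$.
\end{lemma}

\begin{proof}
Let $K=\ol B(o,R)$. Remove a piece of length $2R+1$ from each end of the segments defining $\Gamma_K$. This shows that all but finitely many elements of $\Gamma_K$ belong to $\Gamma(\ol B(o,3R+1),M^R)$. So $\delta_\infty\leq\delta(M^R)$.

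Conversely, fix a compact set $K$ and a point $o'\in K$. Let $R$ be so large that $B(p,R)$ contains the closed $1$-neighborhood of $\pi(K)$. Let $K'$ be any compact set, and suppose $[x,\gamma y]\subset\pi^{-1}(M^R)$ with $x,y\in K'$. Since the curvature is at most $-1$, there is $T$, independent of $\gamma$, such that $[o',\gamma o']$ lies within distance $1$ of $[x,\gamma y]$, apart from its initial and final pieces of length $T$. Hence its middle part avoids $\Gamma K$.

Suppose $d(o',\gamma o')>2T$. Consider the last visit of $[o',\gamma o']$ to $\Gamma K$ before the middle part, and the first visit after it. They lie in sets $gK$ and $\gamma g'K$, where $g$ and $g'$ move $o'$ by at most $T+\diam K$. Then $g^{-1}\gamma g'\in\Gamma_K$, and $g,g'$ range over a finite set. So $\delta(\Gamma(K',M^R))\leq\delta(\Gamma_K)$. Thus $\delta(M^R)\leq\delta(\Gamma_K)$ for all large $R$.
\end{proof}

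\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $R$-neighborhood of $M^{2R}$ is contained in $M^R$. Applying Theorem~\ref{thm:local} to $U=M^{2R}$, we get
\[
\lambda_0(M^R)\leq\Lambda(\delta(M^{2R}))+C\,\frac{\log R}{R},\qquad
\Lambda(\delta(M^R))\leq\lambda_0(M^{2R})+C\,\frac{\log R}{R}.
\]
Let $R\to\infty$ and use \eqref{eq:DL} and Lemma~\ref{lem:limit}.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:pinch}]
Let $r=d(\cdot,o)$ and $h_+=(n-1)b$. Laplacian comparison gives $n-1\leq\Delta r\leq h_+\coth(br)$, and $(n-1)^2/4\leq\lambda_0(X)\leq h_+^2/4$.

Let $s>\max\{\delta_\infty,(n-1)/2\}$ and $\lambda=s(n-1-s)$. Then $\lambda<\lambda_0(X)$ and $(\Delta+\lambda)e^{-sr}\leq0$. The maximum principle gives $W_\lambda(o,\cdot)\leq Ce^{-sr}$. So \eqref{eq:series} holds for some $K$, and Theorem~\ref{thm:green} yields the lower bound.

For the upper bound we may assume $\delta_\infty>h_+/2$. Let $h_+/2<s<\delta_\infty$, and suppose $s(h_+-s)<\lambda<\lambda_0(X)$. Choose $r_0\geq1$ such that $\Delta r\leq2s$ and $s(\Delta r-s)\leq\lambda$ on $\{r\geq r_0\}$. For $u=e^{-sr}(1-r/T)$ we have
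\[
\Delta u=s(s-\Delta r)u+\frac{2s-\Delta r}{T}e^{-sr}\geq-\lambda u\qquad\text{on }\{r_0\leq r\leq T\}.
\]
Comparing $u$ with $G_\lambda(o,\cdot)$ and letting $T\to\infty$ gives $W_\lambda(o,\cdot)\geq ce^{-sr}$. So \eqref{eq:series} fails for every $K$. By Theorem~\ref{thm:green}, $\min\{\ess(M),\lambda_0(X)\}\leq s(h_+-s)$. Now let $s\uparrow\delta_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The function $\Lambda_h$ is constant on $[0,h/2]$ and strictly decreasing on $[h/2,h]$. So (i) follows from Theorems~\ref{thm:EPS} and~\ref{thm:main}.

For (ii), use $\frac h4(h-s)\leq\Lambda_h(s)\leq h(h-s)$ on $[0,h]$. By \eqref{eq:DL}, the vanishing of $\ess$ is invariant under bi-Lipschitz diffeomorphisms.

For (iii), Brooks' theorem \cite{Br81} states that $\ess(M)\leq\tau^2/4$ when the volume is infinite. So $\Lambda_h(\delta_\infty)\leq\tau^2/4<h^2/4$, which is the assertion.
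\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Put $\lambda=\lambda_0(M)=\delta(h-\delta)$. By Theorem~\ref{thm:main}, $\ess(M)-\lambda=a_*^2>0$. So $\lambda$ has a positive eigenfunction $\varphi_0\in L^2(M)$.

Let $(\mu_x)_{x\in X}$ be the Patterson--Sullivan density of dimension $\delta$. Its total mass $\varphi(x)=\mu_x(\partial X)$ is a positive, $\Gamma$-invariant solution of $\Delta\varphi+\lambda\varphi=0$. Thus $\varphi/\varphi_0$ is a positive harmonic function on the weighted manifold $(M,\varphi_0^2\,d\vol)$. This manifold is complete and of finite volume, hence parabolic. So $\varphi$ is a multiple of $\varphi_0$.

Let $0<a<a_*$ and $r=d(p,\cdot)$. Choose $R$ with $\lambda_0(M^R)>\lambda+a^2$. Let $\chi$ be a smooth function which vanishes near $\ol B(p,R)$ and equals $1$ outside a compact set. Then $f=-(\Delta+\lambda)(\chi\varphi)$ has compact support, and $\chi\varphi=G^{M^R}_\lambda f$. Apply Lemma~\ref{lem:agmon} with $\psi=a\min\{r,T\}$ and let $T\to\infty$. We get $\int_Me^{2ar}\varphi^2<\infty$.

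For any $x\in X$, the lift of $m_{\rm BM}$ to $T^1X$ is given in Hopf coordinates by
\[
d\wt m=e^{2\delta(\xi|\xi')_x}\,d\mu_x(\xi)\,d\mu_x(\xi')\,dt.
\]
A geodesic meeting $B(x,1)$ has $(\xi|\xi')_x\leq1$ and spends time at most $2$ in this ball. Hence $\wt m(T^1B(x,1))\leq2e^{2\delta}\varphi(x)^2$. Fubini's theorem on $\Gamma\backslash(X\times T^1X)$ now gives
\[
\vol B(o,1)\int_{T^1M}e^{2ar}\,dm_{\rm BM}\leq2e^{2\delta+2a}\int_Me^{2ar}\varphi^2<\infty.
\]

Since $m_{\rm BM}$ is invariant, the set $\{v:2a\,r(\mathsf g_jv)>(1+\varepsilon)\log j\}$ has measure at most $Cj^{-1-\varepsilon}$ for each integer $j\geq1$. Apply the Borel--Cantelli lemma, and note that $t\mapsto r(\mathsf g_tv)$ is $1$-Lipschitz. Letting $\varepsilon\downarrow0$ and $a\uparrow a_*$ completes the proof.
\end{proof}

\end{document}
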